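\documentclass[10pt,oneside]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introtheorem}{Theorem \ref{thm:main}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\half}{[\tfrac12]}
\newcommand{\HH}{\widehat{H}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\unit}[1]{\mathcal{O}_{#1}^\times}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}

\title{The Dihedral Class Number Formula as an Euler Characteristic}
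\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of the formula of Caputo and Nuccio that relates class numbers and cohomology of units in a dihedral extension of degree $2q$, for every odd $q$ and every base number field. To each module over the dihedral group we attach an explicit complex with five terms. The formula follows, at all primes simultaneously, from the multiplicativity of Euler characteristics.
\end{abstract}
\maketitle

\section{Introduction}
In a Galois extension of number fields, each linear relation among the permutation characters of the Galois group gives a relation among the class numbers, regulators and numbers of roots of unity of the intermediate fields. Brauer \cite{Bra} and Kuroda \cite{Kur} deduced this from the analytic class number formula. For a dihedral group of order $2q$ with $q$ odd, the regulators can be replaced by an index of unit groups, as in the work of Walter \cite{Wal} and Bartel \cite{Bar}.

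Algebraic proofs in the dihedral case were found first for prime $q$: by Halter-Koch \cite{HK} and Moser \cite{Mos} over $\Q$, and by Lemmermeyer \cite{Lem} over other fields, subject to a restriction on ramification. Jaulent \cite{Jau} treated prime powers $q$, in terms of the cohomology of units. The general result is due to Caputo and Nuccio \cite[Theorem~3.14]{CN}, and our purpose is to give it a simpler proof. In the statement, $h_M$ is the class number of $M$, the symbol $\hh^i$ denotes the order of a Tate cohomology group, and $B\half=B\otimes\Z\half$.

\begin{introtheorem}[Caputo--Nuccio]
Suppose that $q$ is odd and that $L/k$ is a Galois extension of number fields with dihedral group $D$ of order $2q$. Write $F$ for the fixed field of the subgroup $G$ of order $q$, and $K$ for the fixed field of a subgroup $\Sigma$ of order $2$. Then
\[
\frac{h_Lh_k^2}{h_Fh_K^2}
=\frac{\hh^0(D,\unit{L}\half)}{\hh^{-1}(D,\unit{L}\half)}
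=\frac{\hh^0(D,\unit{L})}{\hh^{-1}(D,\unit{L})}\,
\frac{\hh^{-1}(\Sigma,\unit{L})}{\hh^{0}(\Sigma,\unit{L})}.
\]
\end{introtheorem}

We know of two earlier proofs in this generality. The one in \cite{CN} obtains the odd part from the kernel and cokernel of a map of class groups. It evaluates them using ambiguous class number formulas for $G$ and $D$, the cohomology of principal ideals, and a computation with ramification indices. The $2$-part needs a different argument, which follows Walter. The second proof, by Caputo \cite{Cap26}, expresses the regulator constant of any finitely generated $D$-module in terms of cohomology, by means of duality, Artin induction and a study of finite modules. This is then combined with the Brauer--Kuroda relation. That relation must in turn be proved, either analytically, or by the algebraic method of de Smit \cite{dS}, or from the Tate sequence of Ritter and Weiss as in \cite{Cap25}.

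Our proof rests on a complex
\[
T(B)\colon\qquad 0\longrightarrow B^D\longrightarrow B^G\oplus B^\Sigma\longrightarrow B\longrightarrow B^\Sigma\longrightarrow B^D\longrightarrow 0,
\]
defined for every $D$-module $B$. Its terms match the class numbers in the theorem, and its cohomology consists of the odd parts of $\HH^{-1}(D,B)$ and $\HH^0(D,B)$. We apply $T$ to the map from unit id\`eles to id\`ele classes. The kernel is $T(\unit{L})$ and the cokernel is a complex of class groups. By class field theory the source and the target both have Euler characteristic $1$. Hence the kernel and the cokernel have the same Euler characteristic, which is the formula.

In particular, the Brauer--Kuroda relation and regulator constants play no part. Neither do ambiguous classes, capitulation or the Galois cohomology of class groups, because only the orders of the terms of the cokernel matter. As $T$ is defined over $\Z$, the $2$-parts of the class numbers need no separate treatment.

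Several ingredients have antecedents. The sequence \eqref{eq:four} linking units, id\`eles and ideal classes is classical and is used in \cite{CN} and \cite{Cap25}. De Smit \cite{dS} already handles units and class groups together through class field theory. Complexes of class groups of subfields are studied by Bley and Boltje \cite{BB}. Our complex is modelled on the complex $B^G\to B\to B\to B^G$ of a cyclic group (compare the section cohomology of \cite{TW}), and related four-term sequences of dihedral modules appear, for another purpose, in \cite{Sch}. Finally, the change of sign in \eqref{eq:partial} is an explicit form of the one exploited in \cite[Proposition~2.1]{CN} and \cite[Proposition~3.1]{Cap26}. Our contribution is the integral complex $T$ and the resulting deduction of the theorem.

Section~\ref{sec:prelim} computes the cohomology of $T(B)$, and Section~\ref{sec:formula} proves the theorem. We assume only basic group cohomology and the textbook facts listed at the start of Section~\ref{sec:formula}.

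\section{Cohomological preliminaries}\label{sec:prelim}
Throughout, $q$ is odd and
\[
D=\langle\rho,\sigma\mid\rho^q=\sigma^2=1,\ \sigma\rho=\rho^{-1}\sigma\rangle,
\qquad G=\langle\rho\rangle,\qquad\Sigma=\langle\sigma\rangle.
\]
Modules are written additively and need not be finitely generated.

\begin{notation}
For a subgroup $H\subseteq D$, we write $N_H\in\Z[H]$ for the sum of its elements and $I_H$ for its augmentation ideal. If $B$ is an $H$-module and $B[N_H]$ is the kernel of $N_H$ on $B$, then
\[
\HH^0(H,B)=B^H/N_HB,\qquad \HH^{-1}(H,B)=B[N_H]/I_HB.
\]
Inverting $2$ is an exact functor, so it commutes with taking invariants and with forming these quotients. For $i=-1,0$ we may therefore identify $\HH^i(H,B\half)$ with the odd part of the torsion group $\HH^i(H,B)$.

A bounded complex $X$ of abelian groups with finite cohomology has an Euler characteristic
\[
\chi(X)=\prod_i\lvert H^i(X)\rvert^{(-1)^i}.
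\]
If the terms $X^i$ are finite, this equals $\prod_i\lvert X^i\rvert^{(-1)^i}$. If $0\to X'\to X\to X''\to0$ is an exact sequence of bounded complexes and two of them have finite cohomology, then so does the third, and $\chi(X)=\chi(X')\chi(X'')$ by the long exact sequence.
\end{notation}

Since $\sigma$ anticommutes with $\rho-\rho^{-1}$, we can define $\partial\in\Z[D]$ by
\begin{equation}\label{eq:partial}
\partial=(1+\sigma)(\rho-\rho^{-1})=(\rho-\rho^{-1})(1-\sigma).
\end{equation}
Let $B$ be a $D$-module. As $\rho^2$ generates $G$, the endomorphism $\rho-\rho^{-1}=\rho^{-1}(\rho^2-1)$ of $B$ has kernel $B^G$ and image $I_GB$. Therefore
\begin{equation}\label{eq:kerim}
\partial B=(1+\sigma)I_GB,\qquad \ker\partial=\{b\in B:(1-\sigma)b\in B^G\}.
\end{equation}
In particular $\partial$ maps $B$ into $B^\Sigma$ and kills both $B^G$ and $B^\Sigma$. Moreover, $N_G$ is central in $\Z[D]$ and $N_G\partial=0$. We thus have a complex, functorial in $B$,
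\[
T(B)\colon\qquad
0\longrightarrow B^D\xrightarrow{\,b\mapsto(b,-b)\,}B^G\oplus B^\Sigma
\xrightarrow{\ +\ }B\xrightarrow{\ \partial\ }B^\Sigma\xrightarrow{\ N_G\ }B^D\longrightarrow0,
\]
whose five terms we place in degrees $-4,\dots,0$.

\begin{proposition}\label{prop:T}
For every $D$-module $B$,
\[
H^i(T(B))\cong
\begin{cases}
\HH^i(D,B\half)&\text{if }i=-1,0,\\
0&\text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
Exactness in degrees $-4$ and $-3$ is clear, since $B^G\cap B^\Sigma=B^D$. In degree $-2$, suppose that $\partial b=0$, so that $c=(1-\sigma)b$ lies in $B^G$. Then $(1-\sigma)(q-N_G)b=(q-N_G)c=0$. Hence both
\[
2b=c+(1+\sigma)b\qquad\text{and}\qquad qb=N_Gb+(q-N_G)b
\]
lie in $B^G+B^\Sigma$. As $q$ is odd, so does $b$.

The two remaining cohomology groups are killed by $q$. Indeed, if $b\in B^D$ then $qb=N_Gb\in N_GB^\Sigma$. If $b\in B^\Sigma$ and $N_Gb=0$, then \eqref{eq:kerim} gives
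\[
qb=(q-N_G)b=\sum_{j=1}^{(q-1)/2}(2-\rho^j-\rho^{-j})b
=(1+\sigma)\sum_{j=1}^{(q-1)/2}(1-\rho^j)b\ \in\ \partial B.
\]
These groups are therefore unchanged when $2$ is inverted. Since $T(B)\half=T(B\half)$, we may assume that $B=B\half$.

Now $e=(1+\sigma)/2$ projects $B$ onto $B^\Sigma$, and $N_D=2N_Ge$. Thus $N_DB=N_GB^\Sigma$, which settles degree $0$. The same identity shows that $e$ maps $B[N_D]$ onto $B^\Sigma\cap B[N_G]$. By \eqref{eq:kerim}, it maps $I_DB=I_GB+(1-\sigma)B$ onto $\partial B$. Its kernel $(1-\sigma)B$ is contained in $I_DB$, so it induces an isomorphism
\[
B[N_D]/I_DB\cong\bigl(B^\Sigma\cap B[N_G]\bigr)/\partial B=H^{-1}(T(B)).\qedhere
\]
\end{proof}

The next standard lemma (compare \cite[Lemma~2.9]{CN}) serves only to pass between the two cohomological expressions in the theorem.

\begin{lemma}\label{lem:two}
If $B$ is a finitely generated $D$-module and $i=-1,0$, then $\hh^i(D,B)=\hh^i(D,B\half)\,\hh^i(\Sigma,B)$.
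\end{lemma}

\begin{proof}
For $\tau\in D\smallsetminus\Sigma$, the group $\Sigma\cap\tau\Sigma\tau^{-1}$ is trivial. The double coset formula \cite[Chapter~XII, \S9]{CE} therefore says that $\res\circ\cores$ is the identity of $\HH^i(\Sigma,B)$. So $\res\colon\HH^i(D,B)\to\HH^i(\Sigma,B)$ is onto. Its target is killed by $2$, and its kernel is killed by $\cores\circ\res=q$. Hence the kernel is the odd part of $\HH^i(D,B)$.
\end{proof}

\section{Class number formula}\label{sec:formula}
From now on, $D$ is the Galois group of an extension $L/k$ of number fields, $F=L^G$ and $K=L^\Sigma$.

\begin{notation}
For a number field $M$, let $Cl_M$ be its class group, $\CC_M$ its id\`ele class group, and $\UU_M$ the group of id\`eles that are units at all finite places. The definitions give an exact sequence
\begin{equation}\label{eq:four}
0\longrightarrow\unit{M}\longrightarrow\UU_M\longrightarrow\CC_M\longrightarrow Cl_M\longrightarrow0.
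\end{equation}
Above each place $v$ of $k$ we choose a place $w$ of $L$, with decomposition group $D_w$. We let $U_w$ be the unit group of $L_w$ if $w$ is finite, and $L_w^\times$ otherwise.
\end{notation}

We use the following facts. See \cite[\S\S1--2]{Ser} for the local statements and \cite[\S\S7--11]{Tat} for the global ones.
\begin{enumerate}[label=(\alph*)]
\item\label{f:descent} \emph{Galois descent.} If $M=L^H$, the $H$-invariants of $\unit{L}$, $\UU_L$ and $\CC_L$ are $\unit{M}$, $\UU_M$ and $\CC_M$, embedded by the natural maps.
\item\label{f:cft} \emph{Reciprocity and Hilbert 90.} Let $(\Gamma,A)$ be either $(D,\CC_L)$, or $(D_w,L_w^\times)$ with $w$ finite. Then $\HH^0(\Gamma,A)\cong\Gamma^{\ab}$, and $\HH^{-1}(H,A)=0$ for every cyclic subgroup $H\subseteq\Gamma$.
\item\label{f:units} \emph{Local units.} Let $w$ be finite. If $D_w$ is cyclic, then $\HH^0(D_w,U_w)$ and $\HH^{-1}(D_w,U_w)$ are finite of the same order. If $L_w/k_v$ is unramified, both vanish.
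\end{enumerate}

\begin{proposition}\label{prop:ideles}
The complexes $T(\CC_L)$ and $T(\UU_L)$ have finite cohomology and Euler characteristic $1$.
\end{proposition}

\begin{proof}
Let $(\Gamma,A)$ be as in \ref{f:cft}, with $\Gamma\not\subseteq G$. Then $\Gamma$ is generated by the cyclic group $\Gamma\cap G$, of odd order, and an involution that inverts it. So $\Gamma^{\ab}$ has order $2$. Moreover, multiplication by $2=\cores\circ\res$ on $\HH^{-1}(\Gamma,A)$ factors through $\HH^{-1}(\Gamma\cap G,A)$. By \ref{f:cft} we conclude that
\begin{equation}\label{eq:killed}
2\,\HH^i(\Gamma,A)=0\qquad(i=-1,0).
\end{equation}
In particular, $T(\CC_L)$ is exact by Proposition~\ref{prop:T}.

For the unit id\`eles, Shapiro's lemma gives
\[
\HH^i(D,\UU_L)\cong\prod_v\HH^i(D_w,U_w)\qquad(i=-1,0),
\]
and almost all factors vanish by \ref{f:units}. By Proposition~\ref{prop:T}, it suffices to show for each $w$ that the odd parts of $\HH^0(D_w,U_w)$ and $\HH^{-1}(D_w,U_w)$ have the same finite order. If $w$ is archimedean, they vanish because $\lvert D_w\rvert\le2$. If $w$ is finite and $D_w\subseteq G$, we apply \ref{f:units}. In the remaining case, the valuation sequence $0\to U_w\to L_w^\times\to\Z\to0$ gives exact sequences
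\[
\HH^{i-1}(D_w,\Z)\longrightarrow\HH^i(D_w,U_w)\longrightarrow\HH^i(D_w,L_w^\times).
\]
The left-hand group is $0$ for $i=0$ and $D_w^{\ab}\cong\Z/2$ for $i=-1$. The right-hand group is killed by $2$, by \eqref{eq:killed}. So both odd parts vanish.
\end{proof}

\begin{theorem}\label{thm:main}
With $L/k$, $F$ and $K$ as above,
\[
\frac{h_Lh_k^2}{h_Fh_K^2}
=\frac{\hh^0(D,\unit{L}\half)}{\hh^{-1}(D,\unit{L}\half)}
=\frac{\hh^0(D,\unit{L})}{\hh^{-1}(D,\unit{L})}\,
\frac{\hh^{-1}(\Sigma,\unit{L})}{\hh^{0}(\Sigma,\unit{L})}.
\]
\end{theorem}

\begin{proof}
Let $Y$ be the image and $X$ the cokernel of the map of complexes $T(\UU_L)\to T(\CC_L)$. By \ref{f:descent}, the components of this map are the natural maps $\UU_M\to\CC_M$ for $M=k,F,K,L$. So \eqref{eq:four} shows that its kernel is $T(\unit{L})$ and that $X$ has the form
\[
0\longrightarrow Cl_k\longrightarrow Cl_F\oplus Cl_K\longrightarrow Cl_L\longrightarrow Cl_K\longrightarrow Cl_k\longrightarrow0,
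\]
in degrees $-4,\dots,0$. We have exact sequences of complexes
\[
0\to Y\to T(\CC_L)\to X\to0,\qquad 0\to T(\unit{L})\to T(\UU_L)\to Y\to0.
\]
Since $X$ has finite terms, Proposition~\ref{prop:ideles} shows that all these complexes have finite cohomology and that
\[
\frac{h_Lh_k^2}{h_Fh_K^2}=\chi(X)=\chi(Y)^{-1}=\chi(T(\unit{L})).
\]
By Proposition~\ref{prop:T}, this is the first equality. The second follows from Lemma~\ref{lem:two}.
\end{proof}

\begin{remark}
The proof also gives the version for $S$-class numbers anticipated in \cite[\S4]{CN}. Let $S$ be a finite set of places of $k$ containing the archimedean ones, and replace $U_w$ by $L_w^\times$ at all places above $S$. Then \eqref{eq:four} holds with $S$-units and $S$-class groups. By \ref{f:cft} and \eqref{eq:killed}, a place $v\in S$ contributes $\lvert D_w\rvert$ to the Euler characteristic of the $S$-id\`eles if $D_w\subseteq G$, that is, if $v$ splits in $F$. Otherwise it contributes $1$. Hence
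\[
\frac{h_{L,S}\,h_{k,S}^2}{h_{F,S}\,h_{K,S}^2}
=\frac{\hh^0(D,\unit{L,S}\half)}{\hh^{-1}(D,\unit{L,S}\half)}
\prod_{\substack{v\in S\\ v\text{ split in }F}}\frac{1}{\lvert D_w\rvert}.
\]
\end{remark}

\end{document}
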